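# A short proof of geometric ergodicity for Gibbs samplers with GIG variance mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Awadelkarim, Bolin, Jin, Simas and Wallin proved that the Gibbs sampler for linear latent models with generalized inverse Gaussian (GIG) mixing is geometrically ergodic, assuming a "null-smallness" condition in two parameter regimes. They also proved that it is trace class on part of the parameter space. We give a short proof of both theorems, using one elementary lemma on the Gaussian step and no special functions. The proof removes null-smallness in one regime. In the other it replaces null-smallness by a weaker condition, which we show is necessary.

## 1. Introduction

### The sampler

The model of [1] is
$$
Y\mid W\sim\mathcal N(X\beta+AW,\sigma_\epsilon^2I),\qquad KW\mid V\sim\mathcal N\big(\mu(V-h),\sigma^2\operatorname{diag}V\big),
$$
where $K$ is an invertible $n\times n$ matrix. The $V_i$ are independent, with density proportional to $u^{p-1}e^{-(au+b/u)/2}$ on $(0,\infty)$. Here $a,b\ge0$, with $p<0$ if $a=0$ and $p>0$ if $b=0$. The data and all parameters are fixed. The Gibbs sampler draws alternately from $W\mid V,Y$ and $V\mid W,Y$.

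An invertible affine change of $W$ does not alter the $V$-chain, so the centered and non-centered samplers of [1] give the same chain. We use the variables
$$
M=\frac{KW+\mu h}{\sigma},\quad B=\frac{\sigma}{\sigma_\epsilon}AK^{-1},\quad y=\frac{Y-X\beta+\mu AK^{-1}h}{\sigma_\epsilon},\quad \nu=\frac\mu\sigma,\quad \kappa=\sqrt{a+\nu^2}.
$$
With $|\cdot|$ the Euclidean norm, the posterior density is
$$
\pi(v,m)\propto e^{-|y-Bm|^2/2}\prod_{i=1}^n v_i^{p-3/2}\exp\Big(\nu m_i-\frac{\kappa^2v_i}{2}-\frac{b+m_i^2}{2v_i}\Big).\tag{1}
$$
One step of the chain from $v\in(0,\infty)^n$ is therefore as follows.

1. Draw $M=\eta+Q^{-1/2}\xi$, where $\xi\sim\mathcal N(0,I_n)$ and
$$Q=B^\top B+\operatorname{diag}(1/v_i),\qquad Q\eta=B^\top y+\nu\mathbf 1.$$
2. Draw the new coordinates independently from the densities $q_{M_1},\dots,q_{M_n}$, where
$$q_s(u)\propto u^{p-3/2}\exp\Big(-\frac{\kappa^2u}{2}-\frac{b+s^2}{2u}\Big).$$

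The density $q_s$ is proper for every $s\ne0$, and $M_i\neq0$ almost surely.

Let $P$ be the transition kernel. It has a positive density and is reversible with respect to the $V$-marginal of (1), also written $\pi$. We call $P$ *geometrically ergodic* if there are $\rho<1$ and a finite function $C(v)$ with $\|P^t(v,\cdot)-\pi\|_{\rm TV}\le C(v)\rho^t$ for all $v$ and $t$. It has a *spectral gap* if its norm on the mean-zero functions in $L^2(\pi)$ is less than $1$. A gap gives geometric convergence from every initial law with a density in $L^2(\pi)$, which is the formulation in [1, Proposition 2.4].

### Previous results

Theorem 2.1 of [1] states that $P$ is trace class if $a>0$ and either $b>0$ or $p>\frac12$. The main theorem, [1, Theorem 2.2], gives geometric ergodicity in every parameter regime. In the two regimes $\{b=0,\ p\le\frac12\}$ and $\{a=0,\ \mu\ne0\}$ it assumes the null-smallness condition
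$$
|\nu|\,|\Pi\mathbf 1|<\kappa,\tag{NS}
$$
where $\Pi$ is the orthogonal projection onto $\ker B=K\ker A$. (In [1], $|\Pi\mathbf 1|^2$ is written as $\mathbf 1^\top KU(U^\top K^\top KU)^{-1}U^\top K^\top\mathbf 1$, with $U$ a basis matrix of $\ker A$.)

Several results are known for related samplers with $\mu=0$ and random variance parameters. Pal and Khare [2] proved geometric ergodicity for normal-gamma regression. Zhang, Khare and Xing [3] showed that a two-block sampler for that model is trace class exactly when the shape exceeds $\frac12$. De la Cruz and Humeniy [4] treat general symmetric scale mixtures in mixed models with arbitrary design, but not $\mu\ne0$ or gamma shape at most $\frac12$. To my knowledge, the only previous proof of the theorems of [1] is the original one.

### What is new

Our only hypothesis is
$$
a>0,\quad\text{or}\quad\mu=0,\quad\text{or}\quad \operatorname{range}(B^\top)\text{ contains a vector with all entries positive.}\tag{H}
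$$

**Theorem 1.** *Assume* (H).

(a) *$P$ is geometrically ergodic and has a spectral gap.*

(b) *If $\kappa>0$, and either $b>0$ or $p>\frac12$, then $P$ is trace class.*

This contains both theorems of [1]. Indeed, (H) is automatic unless $a=0$ and $\mu\neq0$. In that case (NS) says $|\Pi\mathbf 1|<1$, so the vector $\mathbf 1-\Pi\mathbf 1\in\operatorname{range}(B^\top)$ has positive entries.

The main contribution is the proof, given in Sections 2–4. The argument in [1] uses more than fifteen lemmas. Its ingredients include Bessel asymptotics, four Bessel ratio inequalities, Gurland's gamma-function inequality, expansions of determinants in minors, and matrix estimates for $2^n$ Gaussian integrals. We need none of these. Two observations replace them.

- One pathwise bound on the Gaussian step, Lemma 2(ii), gives both the drift at infinity and the finiteness of the trace.
- The Student-$t$ case and the singular gamma case share the drift function $v_i^{-p/2}$. In both, it contracts because $|Z|^{-p}$ is not constant when $Z\sim\mathcal N(0,1)$.

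Section 5, which is not needed for Theorem 1, proves converses and completes the following table (GE means geometrically ergodic).

| Regime | GE in [1] | GE here | Trace class in [1] | Trace class here |
|---|---|---|---|---|
| $a>0$, $b>0$ | yes | yes | yes | yes |
| $b=0$, $p>\frac12$ | yes | yes | yes | yes |
| $b=0$, $p\le\frac12$ | under (NS) | yes | open | no |
| $a=0$, $\mu=0$ | yes | yes | no (shown for $A=0$) | iff $\ker A=\{0\}$ |
| $a=0$, $\mu\ne0$ | under (NS) | iff (H) | open | iff (H) |

### Standard tools

We use three general facts. All three are also used in [1].

**(T1) Drift and minorization** ([5, Theorem 12]; see also [6]). Call a finite function $F\ge0$ a *drift function* if $PF\le\gamma F+C$ for constants $\gamma<1$ and $C<\infty$. Suppose $F$ is a drift function, and that for every $L$ the measures $P(v,\cdot)$ with $F(v)\le L$ dominate a common nonzero measure. Then $P$ is geometrically ergodic.

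**(T2)** A reversible, irreducible, aperiodic chain that is geometrically ergodic has a spectral gap [7, Theorem 2.1].

**(T3)** We have $P=T^*T$, where $Tf(m)=\int f(v)\pi(v\mid m)\,dv$. So $P$ is trace class exactly when
$$
\|T\|_{\rm HS}^2=\iint\pi(v\mid m)\,\pi(m\mid v)\,dm\,dv\tag{2}
$$
is finite [8, Theorem 2].

**Borrowed ideas.** Drift functions built from a positive and a negative power, the exponent $-p/2$ in the gamma case, and the bound on $\mathbb E|M_i|^{-p}$ below follow [1, 2]. Lemma 2(iii), proved in [1] with determinants, is a form of the Stewart–Todd bound for weighted least squares. Our proof of it adapts Stewart's sign argument [9]. A bound like that of Step 2 appears in [4].

## 2. The Gaussian step

From now on, $C$ denotes positive finite constants that depend only on the model and the data. In Sections 2–4, expectations involving $M$ are conditional on the current state $v$. Put
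$$
S=\sum_i v_i,\qquad R=\Big(\sum_i M_i^2/v_i\Big)^{1/2}.
$$
By Cauchy–Schwarz, $\sum_i|M_i|\le\sqrt S\,R$.

**Lemma 2.** *The following hold for all $v$.*

(i) $1/v_i\le1/\operatorname{Var}M_i\le1/v_i+C$.

(ii) *If $\kappa>0$ and* (H) *holds, then $R\le\theta\sqrt S+|\xi|+C$ for a constant $\theta\in[0,\kappa)$.*

(iii) *If $\kappa=0$, then $|\eta|\le C$.*

*Proof.* (i) Invert the inequalities $\operatorname{diag}(1/v_i)\preceq Q\preceq\operatorname{diag}(1/v_i+\|B\|^2)$ and read off the diagonal.

(ii) We can write $B^\top y+\nu\mathbf 1=B^\top x+\zeta$ with $\theta:=\max_i|\zeta_i|<\kappa$. If $a>0$, take $\zeta=\nu\mathbf 1$. If $a=0$, then $\mu\ne0$, so (H) gives $\omega\in\operatorname{range}(B^\top)$ with entries in $(0,1]$, and we take $\zeta=\nu(\mathbf 1-\omega)$.

Let $\|m\|_Q^2=m^\top Qm=|Bm|^2+\sum_i m_i^2/v_i$. By Cauchy–Schwarz,
$$
\|\eta\|_Q^2=x^\top B\eta+\zeta^\top\eta\le\big(|x|+\theta\sqrt S\big)\|\eta\|_Q.\tag{3}
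$$
Hence $R\le\|M\|_Q\le\|\eta\|_Q+|\xi|\le|x|+\theta\sqrt S+|\xi|$.

(iii) Here $\nu=0$, and (3) with $x=y$, $\zeta=0$ gives $|B\eta|\le|y|$. Suppose $|\eta|\to\infty$ along a sequence of states. Along a subsequence, $\eta/|\eta|$ tends to a unit vector $d$, and $Bd=0$. Multiplying $Q\eta=B^\top y$ by $d^\top$ gives $\sum_i d_i\eta_i/v_i=0$. But eventually $\eta_i$ has the sign of $d_i$ whenever $d_i\ne0$, so this sum is positive, a contradiction. ∎

## 3. Proof of Theorem 1(a)

Let $g_r(s)=\int u^rq_s(u)\,du$, so that $P(v_i^r)=\mathbb E\,g_r(M_i)$. For $|s'|>|s|$ the ratio $q_{s'}(u)/q_s(u)$ increases in $u$, so $q_{s'}$ is stochastically larger than $q_s$. Therefore
$$
g_r(s)\text{ is nonincreasing in }|s|\text{ when }r<0.\tag{4}
$$

**Step 1. If $\kappa>0$, then $S$ is a drift function.**

For $s\ne0$, the derivative of $u^2q_s(u)$ integrates to zero over $(0,\infty)$. This says
$$\kappa^2g_2(s)=(2p+1)g_1(s)+b+s^2.$$
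Since $g_1^2\le g_2$, we get a quadratic inequality for $g_1$, which gives
$$
\kappa g_1(s)\le\sqrt{b+s^2}+|2p+1|/\kappa\le|s|+C.\tag{5}
$$
By Lemma 2(ii),
$$
PS\le\kappa^{-1}\sqrt S\;\mathbb ER+C\le(\theta/\kappa)S+C\sqrt S+C.
$$
The claim follows because $\theta<\kappa$.

**Step 2. If $b>0$ or $p>\frac12$, then $v_i^r$ is a drift function for some $r<0$.**

In this case $q_0$ is a proper density, and $g_r(0)<\infty$ for $r<0$ close to $0$. By (4), $P(v_i^r)\le g_r(0)$.

**Step 3. If $\kappa=0$, or if $b=0$ and $p\le\frac12$, then $v_i^{-p/2}$ is a drift function.**

Let $Z\sim\mathcal N(0,1)$ and $\chi=b+s^2$. The substitution $u=\chi/z^2$ gives
$$
g_{-p/2}(s)=\chi^{-p/2}\,\frac{\mathbb E\big[|Z|^{-p}e^{-\kappa^2\chi/(2Z^2)}\big]}{\mathbb E\big[|Z|^{-2p}e^{-\kappa^2\chi/(2Z^2)}\big]}.\tag{6}
$$
Put $c=\mathbb E|Z|^{-p}/\mathbb E|Z|^{-2p}$. When $p=\frac12$ the denominator is infinite and $c=0$. Since $p\ne0$, the variable $|Z|^{-p}$ is not constant, so
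$$
c\,\mathbb E|Z|^{-p}=\frac{(\mathbb E|Z|^{-p})^2}{\mathbb E|Z|^{-2p}}<1.
$$
It therefore suffices to prove, for every $\varepsilon>0$, that
$$
P(v_i^{-p/2})\le(c+\varepsilon)\,\mathbb E|Z|^{-p}\;v_i^{-p/2}+C_\varepsilon.\tag{7}
$$

*Suppose $\kappa=0$*, so that $p<0$. Then (6) equals $c\chi^{|p|/2}\le c(\sqrt b+|s|)^{|p|}$. Lemma 2(i) and (iii) give
$$P(v_i^{-p/2})\le c\,\mathbb E\big(C+\sqrt{v_i}\,|Z|\big)^{|p|}.$$
Now (7) follows from the bound $c(C+t)^{|p|}\le(c+\varepsilon)t^{|p|}+C_\varepsilon$ for $t\ge0$.

*Suppose $b=0$ and $0<p\le\frac12$.* By monotone convergence, the fraction in (6) tends to $c$ as $s\to0$. Together with (4), this gives $g_{-p/2}(s)\le(c+\varepsilon)|s|^{-p}+C_\varepsilon$ for all $s\ne0$. Shifting a centered normal law only lowers the mass of each interval $[-t,t]$. Hence, by Lemma 2(i),
$$
\mathbb E|M_i|^{-p}\le(\operatorname{Var}M_i)^{-p/2}\,\mathbb E|Z|^{-p}\le(v_i^{-p/2}+C)\,\mathbb E|Z|^{-p}.
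$$
This proves (7).

**Conclusion.** In every regime, Step 1 or Step 3 supplies an exponent $r_+>0$, and Step 2 or Step 3 supplies an exponent $r_-<0$. Finite sums of drift functions are drift functions, so
$$F(v)=\sum_i\big(v_i^{r_+}+v_i^{r_-}\big)$$
is one. Each set $\{F\le L\}$ is compact in $(0,\infty)^n$. The Gaussian density $\pi(m\mid v)$ is positive and jointly continuous, so it is at least some $\varepsilon>0$ for $F(v)\le L$ and $m\in[1,2]^n$. For such $v$,
$$P(v,dv')\ge\varepsilon\Big(\int_{[1,2]^n}\pi(v'\mid m)\,dm\Big)dv'.$$
Now (T1) gives geometric ergodicity, and (T2) gives the gap. ∎

## 4. Proof of Theorem 1(b)

Let $w(u)=u^{p-3/2}e^{-b/(2u)}$. Completing the square,
$$
q_s(u)=\frac{w(u)}{N(s)}\exp\Big(-\frac{(\kappa u-|s|)^2}{2u}\Big),
$$
where $N(s)$ is the normalizing integral. On the interval $1\le u-|s|/\kappa\le2$ the exponential is at least $e^{-2\kappa^2}$. Integrating over this interval alone gives
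$$
1/N(s)\le C(1+|s|)^{\ell},\qquad\ell=|p-\tfrac32|.\tag{8}
$$
Put $\Delta=\kappa\sqrt S-R$. Since $\sum_i|M_i|\le\sqrt S\,R$,
$$\sum_i\frac{(\kappa v_i-|M_i|)^2}{v_i}=\kappa^2S-2\kappa\sum_i|M_i|+R^2\ge\Delta^2.$$
Therefore
$$
\pi(v\mid M)=\prod_iq_{M_i}(v_i)\le C\,(1+\sqrt S\,R)^{n\ell}\,e^{-\Delta^2/2}\prod_iw(v_i).
$$
Let $\delta=\kappa-\theta>0$. Lemma 2(ii) gives
$$1+\sqrt S\,R\le C(1+S)(1+|\xi|)\qquad\text{and}\qquad\delta\sqrt S\le\Delta+|\xi|+C.$$
Squaring the second inequality gives $\delta^2S\le3\Delta^2+3|\xi|^2+C$. Hence
$$e^{-\Delta^2/2}\le e^{-\Delta^2/4}\le Ce^{-\delta^2S/12}e^{|\xi|^2/4}.$$
As $\mathbb E[(1+|\xi|)^{n\ell}e^{|\xi|^2/4}]<\infty$, we obtain
$$
\int\pi(v\mid m)\pi(m\mid v)\,dm=\mathbb E\,\pi(v\mid M)\le C\prod_iw(v_i)\,e^{-\delta^2v_i/13}.
$$
If $b>0$ or $p>\frac12$, then $w$ is integrable near $0$, so the right side is integrable over $(0,\infty)^n$. Thus (2) is finite. ∎

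This completes the proof of Theorem 1, and hence of Theorems 2.1 and 2.2 of [1].

## 5. Complement: the conditions are sharp

**Theorem 3.**

(a) *If* (H) *fails, then $P$ has no spectral gap. It is then neither geometrically ergodic nor trace class.*

(b) *If $b=0$ and $p\le\frac12$, then $P$ is not trace class.*

(c) *If $\kappa=0$, then $P$ is trace class if and only if $\ker A=\{0\}$.*

Part (b) is the analogue of the negative result in [3]. Part (a) uses the standard principle that a Poincaré inequality forces finite moments; see, for example, [10].

*Proof of (a).* Here $a=0$ and $\kappa=|\nu|>0$. After changing the signs of $M$, $y$ and $\nu$ if necessary, we have $\nu=\kappa$. In this proof, expectations are under the posterior (1). Note that Lemma 2(i), (5) and (8) did not use (H).

The subspace $\operatorname{range}(B^\top)$ misses the open positive orthant. A separating hyperplane gives $d\neq0$ with nonnegative entries and $Bd=0$. The tube $\{td+z:\ t\ge0,\ z\in[0,1]^n\}$ has infinite volume, and $Bm$ is bounded on it. On this tube the posterior density of $M$ is proportional to $e^{-|y-Bm|^2/2}\prod_iN(m_i)$. So (8) gives $\mathbb E\prod_i(1+|M_i|)^\ell=\infty$. By Hölder's inequality, for some $i$ there is a least integer $k\ge1$ with $\mathbb E(1+|M_i|)^k=\infty$.

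Suppose $P=T^*T$ has norm $\rho<1$ on mean-zero functions. Then so does $TT^*$, which means $\operatorname{Var}\mathbb E[f(M_i)\mid V]\le\rho\operatorname{Var}f(M_i)$. The Gaussian Poincaré inequality states that $\operatorname{Var}f(G)\le\operatorname{Var}(G)\,\mathbb Ef'(G)^2$ for normal $G$ and Lipschitz $f$. Combining these with Lemma 2(i) and (5), for bounded Lipschitz $f$ we get
$$
(1-\rho)\operatorname{Var}f(M_i)\le\mathbb E\operatorname{Var}\big(f(M_i)\mid V\big)\le\mathbb E\big[V_if'(M_i)^2\big]\le C\,\mathbb E\big[(1+|M_i|)f'(M_i)^2\big].
$$
Take $f(s)=\min(1+|s|,L)^{k/2}$. The right side is at most $Ck^2\,\mathbb E(1+|M_i|)^{k-1}<\infty$, uniformly in $L$. Write the variance as half the mean squared difference of two independent copies, and let $L\to\infty$. Fatou's lemma and Fubini's theorem show that $(1+|M_i|)^{k/2}$ is square integrable, a contradiction.

So there is no gap, and by (T2) the chain is not geometrically ergodic. Finally, $P$ is positive semidefinite, and its eigenvalue $1$ is simple because the transition density is positive. If $P$ were trace class it would be compact, and would therefore have a gap. ∎

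*Proof of (b) and (c).* Let $\Phi=|y-Bm|^2+\sum_i(m_i-\nu v_i)^2/v_i$. Then $\|m-\eta\|_Q^2=\Phi-\min_m\Phi\le\Phi$, so
$$
\pi(m\mid v)\ge(2\pi)^{-n/2}(\det Q)^{1/2}e^{-\Phi/2}.\tag{9}
$$
To bound (2) from below, we restrict $v$ to the box $D_m=\prod_i[\,b+m_i^2,\ 2(b+m_i^2)\,]$.

(b) For $m\in(0,1)^n$ and $v\in D_m$ we have $\Phi\le C$ and $\det Q\ge\prod_iv_i^{-1}$. Hence $\pi(m\mid v)\ge C^{-1}\prod_im_i^{-1}$.

For $0<s<1$, the substitution $u=s^2/z^2$ turns $q_s$ into a density proportional to
$$z^{-2p}e^{-z^2/2-\kappa^2s^2/(2z^2)},\qquad z>0.$$
The integral of this function over $[2^{-1/2},1]$ is at least $C^{-1}$. Splitting at $z=s$ and $z=1$, and using $2p\le1$, its total integral is at most $C+\log(1/s)$. So $q_s$ gives $[s^2,2s^2]$ mass at least $C^{-1}/\log(e/s)$. Thus (2) is at least
$$C^{-1}\Big(\int_0^1\frac{ds}{s\log(e/s)}\Big)^n=\infty.$$

(c) Suppose $\ker A=\{0\}$, or equivalently $\ker B=\{0\}$. Then $Q^{-1}\preceq(B^\top B)^{-1}$. With Lemma 2(iii), this shows that each moment of $M$ given $v$ is bounded in $v$. Since $q_s(u)\le Cw(u)(b+s^2)^{1/2-p}$, the integral (2) is at most $C(\int_0^\infty w)^n$. This is finite because $b>0$ and $p<0$.

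Otherwise, choose a nonzero $d\in\ker B$ with minimal support $J$, scaled so that $\max_i|d_i|=2$. By minimality, the matrix $Q_0=B^\top B+\operatorname{diag}(1_{\{i\notin J\}})$ has kernel $\mathbb Rd$. The cubes $jd+[0,1]^n$, $j=1,2,\dots$, are disjoint.

Let $m$ lie in the $j$th cube and let $v\in D_m$. Then $\Phi\le C$. Also $v_i\le Cj^2$ for $i\in J$, and $v_i\le C$ for $i\notin J$. Hence $Q\succeq C^{-1}(Q_0+j^{-2}I)$, and so $\det Q\ge C^{-1}j^{-2}$.

When $\kappa=0$, the law of $u/(b+s^2)$ under $q_s$ does not depend on $s$. So $\pi(D_m\mid m)$ is a positive constant. By (9), the $j$th cube contributes at least $C^{-1}/j$ to (2), and the sum over $j$ diverges. ∎
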